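\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\E}{\mathbb E\,}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\R}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\app}[1]{\stepcounter{section}\section*{#1}}

\begin{document}

\begin{center}
{\large\bf A SECOND MOMENT PROOF OF ASYMPTOTIC NORMALITY\\[2pt]
IN A SEMIPARAMETRIC MODULATED RENEWAL PROCESS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small
\noindent{\it Abstract:}
Dabrowska and Ho (2006) showed that a kernel smoothed partial likelihood score
gives a root-$n$ asymptotically normal estimate of the regression coefficient in a
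modulated renewal process. Their proof expands the score into U-statistics of
degree up to four. We give a short proof based on one algebraic identity and
second moments. The estimate, the range of bandwidths and the conclusion are
unchanged, while the third moment assumptions are dropped. The same lemmas lead to
their other two limit theorems, for an M-estimate and for the conditional
Aalen--Nelson estimate.
\end{quotation}

\section{Introduction}

When a patient relapses repeatedly, or a machine fails and is repaired, the risk
of the next event often depends on the time $L(t)$ elapsed since the last one.
The modulated renewal process of Cox (1973) combines this dependence with a
proportional effect of covariates. Dabrowska and Ho (2006), henceforth DH,
studied the version with intensity
\begin{equation}\label{model}
e^{\beta^TZ(t)}\,\alpha(L(t),X(t)),
\end{equation}
where $\alpha$ is unknown and the covariate $X$ changes only at event times.
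Risk sets are formed on the duration scale, as in Gill (1980) and Oakes and Cui
(1994), and are therefore not predictable in calendar time. They must also be
smoothed in $X$, as in the one-jump models of Sasieni (1992), Dabrowska (1997),
Nielsen, Linton and Bickel (1998), and Pons and Visser (2000).

The main result of DH is asymptotic normality of the root of the smoothed partial
likelihood score. The difficulty lies in the ratio of kernel estimates which
appears in this score. The usual treatment (Newey and McFadden (1994), Section 8)
linearizes the ratio and bounds the remainder in supremum norm. It calls for a
uniform rate $o_P(n^{-1/4})$, whereas DH assume no uniform rate for the
denominator and no uniform convergence for the numerator. They proceed
instead by Hoeffding decompositions of degree two, three and four, using third
moment conditions and inequalities for canonical U-processes.

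Here we bound the remainder in mean. The risk process attached to a subject is
computed from the other subjects, so the expected remainder is at most a constant
times the mean squared error of a kernel estimate at one point. For bandwidth $a$
this is $O((na)^{-1}+a^4)$, which is $o(n^{-1/2})$ in the whole range considered
by DH. The linear term needs only a variance calculation, and it turns out to be
the compensator of the leading term. No empirical process theory is involved.

These devices are known in other settings. Projection of the linear term goes
back to Hoeffding (1948) and, for kernel estimates, to Powell, Stock and Stoker
(1989). Kandasamy et al.\ (2014) bound the bias of leave-one-out estimates of
density functionals by conditioning, and Delyon and Portier (2016) expand
leave-one-out kernel denominators. Mammen and Nielsen (2007) leave out subjects to
handle integrands that are not predictable. Our contribution is to show that such
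second moment arguments suffice for (\ref{model}) under the hypotheses of DH.

Section 2 describes the model. Section 3 states the three limit theorems of DH,
the main one being Proposition \ref{main}, and Section 4 comments on multi-type
processes. The proof of Proposition \ref{main} is completed in Appendix C.
Appendix D concerns only the Aalen--Nelson estimate. No result of DH is assumed.

\section{The model}

On a complete probability space with filtration $\{\F_t\}$, let
$0=T_0<T_1<\cdots$, $T_m\uparrow\infty$, be the event times of one subject. The
covariate $X_m\in[0,\tau]$ and the left-continuous path $Z_m(u)\in\mathbb R^d$,
$u>0$, are $\F_{T_m}$-measurable. On $(T_m,T_{m+1}]$ the process
$\tilde N(t)=\sum_{m\ge0}1(T_{m+1}\le t)$ has intensity
$e^{\beta_0^TZ_m(t-T_m)}\alpha(t-T_m,X_m)$. The $m$th sojourn is observed up to a
stopping time $C_m\in[T_m,T_{m+1}]$. For $0<u\le\tau_0<\infty$ put
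\begin{gather*}
N_m(u)=1(T_{m+1}-T_m\le u,\ C_m=T_{m+1}),\qquad Y_m(u)=1(C_m-T_m\ge u),\\
\Lambda_m(du)=Y_m(u)e^{\beta_0^TZ_m(u)}\alpha(u,X_m)\,du .
\end{gather*}
Points of $\R=(0,\tau_0]\times[0,\tau]$ are denoted by $y=(u,x)$. For a Borel
function $g(y,z)$ we write
\[
\int g\,dN=\sum_m\int_0^{\tau_0}g(u,X_m,Z_m(u))\,N_m(du),
\]
and similarly for $\Lambda$ and $M=N-\Lambda$. Throughout, $|\cdot|$ is the
$\ell_1$ norm and $C$ is a constant, not depending on $n$, which may change from
line to line.

\begin{lem}\label{mart}
If $g\ge0$, then $\E\int g\,dN=\E\int g\,d\Lambda$. If
$\E\int(|g|+g^2)\,d\Lambda<\infty$, then $\int g\,dM$ has mean zero and variance
$\E\int g^2d\Lambda$.
\end{lem}

\begin{proof}
We return to calendar time, as in Gill (1980). The process
\[
H(t)=\sum_m g(t-T_m,X_m,Z_m(t-T_m))\,1(T_m<t\le C_m\wedge(T_m+\tau_0))
\]
is predictable. Its integrals with respect to $\tilde N$ and the compensator of
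$\tilde N$ are $\int g\,dN$ and $\int g\,d\Lambda$. The assertions are thus the
defining property of the compensator and the isometry for counting process
martingales (Andersen et al.\ (1993), Chapter II).
\end{proof}

\section{Estimation in single-type event processes}

Let $W_1,\dots,W_n$ be the data on $n$ iid subjects. A subscript $i$ refers to
subject $i$, and $\Pn\zeta_i=n^{-1}\sum_i\zeta_i$. The bandwidth $a=a_n$ always
satisfies $a\to0$ and $na\to\infty$. Set
\[
K_n(x,w)=a^{-1}K_{pq}\Big(\frac{x-w}{a}\Big),\qquad
p=1\wedge\frac{\tau-x}{a},\quad q=1\wedge\frac xa ,
\]
where $K_{pq}$ are the boundary kernels of M\"uller and Wang (1994). We need only
that they are uniformly bounded, vanish outside $[-p,q]$, integrate to one and
have first moment zero. They may take negative values.

As in DH, the parameter ranges over a ball $\B=\{\beta:|\beta-\beta_0|\le c_B\}$.
For $k=0,1,2$, the risk processes and their means are
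\begin{gather*}
S_j^{(k)}(y,\beta)=\sum_mK_n(x,X_{jm})\,Z_{jm}(u)^{\otimes k}\,Y_{jm}(u)\,e^{\beta^TZ_{jm}(u)},\\
S_{-i}^{(k)}=\frac1{n-1}\sum_{j\ne i}S_j^{(k)},\qquad \bar s^{(k)}=\E S_j^{(k)} .
\end{gather*}
An omitted argument $\beta$ equals $\beta_0$, unless a statement is said to hold
over $\B$. Conditions A, B and C below are the parts of the conditions of DH with
the same names that we use.

\medskip\noindent{\bf Condition A.}
(i) Each $X_m$ has a density $f_m$. The function $\alpha$ is bounded, and
\[
s^{(k)}(y,\beta)=\sum_m\E[Z_m(u)^{\otimes k}Y_m(u)e^{\beta^TZ_m(u)}\mid X_m=x]\,f_m(x),
\qquad k=0,1,2,
\]
are bounded and uniformly Lipschitz in $\beta\in\B$, with
$\nabla s^{(0)}=s^{(1)}$ and $\nabla s^{(1)}=s^{(2)}$.

(ii) Uniformly over $\R\times\B$, the functions $\alpha$ and $s^{(k)}$ change by
$O(a)$ when $x$ changes by at most $a$ (version A.1), or they have bounded second
derivatives in $x$ (version A.2).

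\medskip
Note that A.2 implies A.1. Our moment assumption concerns the envelope
\[
\Theta_m(u)=(1+|Z_m(u)|^2)\,Y_m(u)\,e^{(|\beta_0|+c_B)|Z_m(u)|}.
\]

\noindent{\bf Condition D.} For all $u\in(0,\tau_0]$ and all Borel functions $g\ge0$,
\begin{equation}\label{D}
\E\Big[\sum_m\Theta_m(u)g(X_m)\Big]^2\le C\int_0^\tau g^2(w)\,dw .
\end{equation}
The local version D$(x)$ requires this only for $g$ vanishing outside $[x-a,x+a]$.

\medskip
This follows from the second moment assumptions of DH. Indeed, they assume that
pairs $(X_m,X_{m'})$, $m\ne m'$, have densities $f_{mm'}$. The left side of
(\ref{D}) is then $\int g^2\sigma\,dw+\iint g(w)g(w')\rho\,dw\,dw'$, with
\[
\sigma=\sum_m\E[\Theta_m^2\mid X_m=w]f_m(w),\qquad
\rho=\sum_{m\ne m'}\E[\Theta_m\Theta_{m'}\mid X_m=w,X_{m'}=w']f_{mm'}(w,w').
\]
Their condition D.2(i), with exponents $p_1,p_2\in\{0,2\}$, bounds $\sigma$
everywhere and $\rho$ on a strip $|w-w'|\le\delta$, uniformly in $u$. This gives
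(\ref{D}) for $g$ supported in an interval of length $\delta$, and Minkowski's
inequality extends it to all $g$. In the same way their local condition D.1(i)
gives D$(x)$. Their third moment conditions D.1(ii) and D.2(ii) will not be needed.

\begin{lem}\label{mom}
Under conditions A and D, for Borel functions $g\ge0$ on $\R$,
\[
\E\int(1+|z|)^2g\,dN\le C\int_\R g\,dy,\qquad
\E\Big[\int(1+|z|)g\,dN\Big]^2\le C\int_\R g^2dy .
\]
Under D$(x)$ the same holds if $g(u,w)=0$ for $|w-x|>a$.
\end{lem}

\begin{proof}
Each $\Theta_m$ is zero or at least one, so (\ref{D}) applied to $\sqrt g$ gives
\begin{equation}\label{D1}
\E\sum_m\Theta_m(u)g(u,X_m)\le\E\sum_m\Theta_m^2(u)g(u,X_m)\le C\int_0^\tau g(u,w)\,dw .
\end{equation}
Since $(1+|Z_m(u)|)^2\Lambda_m(du)\le C\Theta_m(u)\,du$, the first bound follows
from Lemma \ref{mart}. For the second, write $N=M+\Lambda$. The $M$ part is
bounded by Lemma \ref{mart} and the first bound for $g^2$. The $\Lambda$ part is
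bounded by the Cauchy--Schwarz inequality in $u$ and (\ref{D}).
\end{proof}

We record two formulas for later use. By Lemma \ref{mart}, for integrable $g(y)$,
\begin{equation}\label{mean}
\E\int g\,z^{\otimes k}dN=\E\int g\,z^{\otimes k}d\Lambda=\int_\R g\,s^{(k)}\alpha\,dy .
\end{equation}
If $F_i\ge0$ is a random function on $\R$ independent of $W_i$, then conditioning
on $F_i$ gives
\begin{equation}\label{loo}
\E\int(1+|z|)F_i\,dN_i\le C\int_\R\E F_i(y)\,dy .
\end{equation}

\begin{prop}\label{risk}
Under conditions A.$r$ $(r=1,2)$ and D, uniformly over $\R\times\B$ and for $k=0,1,2$,
\begin{equation}\label{mse}
\bar s^{(k)}-s^{(k)}=O(a^r),\quad \E|S_j^{(k)}|^2=O(a^{-1}),\quad
\E|S_{-i}^{(k)}-s^{(k)}|^2=O\big((na)^{-1}+a^{2r}\big).
\end{equation}
Moreover, $\Delta_i(y)=\max_k\sup_{\beta\in\B}|S_{-i}^{(k)}-s^{(k)}|(y,\beta)$
satisfies $\sup_y\E\Delta_i^2(y)\to0$. Under D$(x)$ the same holds with $\R$
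replaced by $\R_x=(0,\tau_0]\times\{x\}$.
\end{prop}

\begin{proof}
We have $\bar s^{(k)}(u,x,\beta)=\int K_n(x,w)s^{(k)}(u,w,\beta)\,dw$, so the
first bound follows from the moments of the kernel and, for $r=2$, Taylor's
formula. The second is (\ref{D}) with $g=|K_n(x,\cdot)|$. The third follows from
these two by independence.

For all $\beta,\beta'\in\B$ with $|\beta-\beta'|\le\delta$,
\[
|S_{-i}^{(k)}(y,\beta)-S_{-i}^{(k)}(y,\beta')|\le
\frac1{n-1}\sum_{j\ne i}\sum_m|K_n(x,X_{jm})|\min\{\Theta_{jm}(u),\delta\Theta_{jm}^2(u)\}.
\]
The right side has mean at most $C\delta$ by (\ref{D1}), and variance at most
$C/(na)$ by (\ref{D}). Applying (\ref{mse}) on a finite $\delta$-net of $\B$, and
using the Lipschitz property of $s^{(k)}$, we get
$\limsup_n\sup_y\E\Delta_i^2(y)\le C\delta^2$ for every $\delta>0$.
\end{proof}

Put $\bar z=s^{(1)}/s^{(0)}$ and $V=s^{(2)}/s^{(0)}-\bar z^{\otimes2}$, both taken
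as zero where $s^{(0)}=0$, and let $\nu(dy)=s^{(0)}(y,\beta_0)\alpha(y)\,dy$. The
first estimate of $\beta_0$ is a root of
\[
\tilde\Phi_n(\beta)=\Pn\int\big[zS_{-i}^{(0)}(y,\beta)-S_{-i}^{(1)}(y,\beta)\big]\,dN_i .
\]

\begin{prop}\label{Mest}
Assume A.1, D and $na^2\to0$. Let $\Sigma_k=\int V[s^{(0)}]^k\,d\nu$, $k=1,2$, with
$\Sigma_1$ nonsingular. Then the probability that $\tilde\Phi_n$ has exactly one
root $\tilde\beta$ in $\B$ tends to one, and
$\sqrt n(\tilde\beta-\beta_0)\Rightarrow\mathcal N(0,\Sigma_1^{-1}\Sigma_2\Sigma_1^{-1})$.
\end{prop}

The conditional Aalen--Nelson estimate of $A(v;x)=\int_0^v\alpha(u,x)\,du$ is
\[
\hat A(v;x,\beta)=\Pn\sum_m\int_0^v\frac{K_n(x,X_{im})}{S_{-i}^{(0)}(u,x,\beta)}\,N_{im}(du).
\]
Here $x$ is either fixed, or a boundary point $qa$ or $\tau-pa$ with $p$, $q$
fixed. We denote its limit by $x_0$.

\medskip\noindent{\bf Condition B.}
On $\R_x\times\B$ we have $s^{(0)}\ge c_0>0$, and
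$\E\sup_{\R_x\times\B}|S_{-i}^{(0)}-\bar s^{(0)}|\to0$.

\begin{prop}\label{AN}
Assume A.$r$ $(r=1,2)$, B, D$(x)$ and $na^{2r+1}\to0$. If
$\hat\beta-\beta_0=O_P(n^{-1/2})$, then
$\sqrt{na}\,[\hat A(\cdot\,;x,\hat\beta)-A(\cdot\,;x)]$ converges weakly in
$\ell^\infty([0,\tau_0])$ to a centred Gaussian process with covariance
\[
\int_{-p}^qK_{pq}^2(w)\,dw\ \int_0^{v\wedge v'}\frac{\alpha(u,x_0)}{s^{(0)}(u,x_0,\beta_0)}\,du .
\]
\end{prop}

The main result concerns the partial likelihood score
\[
\Phi_n(\beta)=\Pn\int\Big[z-\frac{S_{-i}^{(1)}}{S_{-i}^{(0)}}(y,\beta)\Big]\,dN_i .
\]

\noindent{\bf Condition C.}
On $\R\times\B$ we have $s^{(0)}\ge c_0>0$, and
$\E\sup_{\R\times\B}|S_{-i}^{(0)}-\bar s^{(0)}|\to0$.

\begin{prop}\label{main}
Assume A.2, C, D, $na^2\to\infty$ and $na^4\to0$. Let $\Sigma=\int V\,d\nu$ be
nonsingular. Then the probability that $\Phi_n$ has exactly one root $\hat\beta$
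in $\B$ tends to one, and
$\sqrt n(\hat\beta-\beta_0)\Rightarrow\mathcal N(0,\Sigma^{-1})$.
\end{prop}

In conditions B and C, DH divide the difference by $s^{(0)}$. The two forms are
equivalent, because $s^{(0)}$ is bounded above and below. Uniqueness of the roots
is proved on all of $\B$, the set to which the hypotheses refer.

\section{Multi-type event processes}

Suppose there are finitely many transition types $h$, each with its own baseline
hazard, risk processes and bandwidth, and let the score be the sum of the scores
for the separate types. Assume that each type satisfies A.2, C, D and the
bandwidth conditions of Proposition \ref{main}, and that $\sum_h\Sigma_h$ is
nonsingular. Lemma \ref{mart} holds for each type, and so do (\ref{lin}) and
(\ref{der}) in Appendix C. Martingales of distinct types have no common jumps, so
their covariances add. The sign argument following (\ref{sign}) can also be summed
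over $h$. Hence Proposition \ref{main} holds with $\Sigma=\sum_h\Sigma_h$.

\app{Appendix A: Preliminaries}

Both lemmas of this appendix are standard; see Hoeffding (1948) and Foutz (1977)
for arguments of the same kind.

\begin{lem}\label{orth}
Let $h_{ij}=h(W_i,W_j)$, where $\E(h_{12}|W_1)=\E(h_{12}|W_2)=0$. The average of
$h_{ij}$ over $i\ne j$ has second moment at most $2\E h_{12}^2/[n(n-1)]$.
\end{lem}

\begin{proof}
The variables $h_{ij}$ and $h_{i'j'}$ are orthogonal unless $\{i,j\}=\{i',j'\}$.
\end{proof}

\begin{lem}\label{root}
Let $\Psi:\B\to\mathbb R^d$ be continuously differentiable, with $\beta_0$ as its
only root and $\Gamma=-\nabla\Psi(\beta_0)$ nonsingular. Let the random maps
$\Psi_n$ be continuously differentiable with probability tending to one, and let
$\sup_\B|\nabla\Psi_n-\nabla\Psi|\to_P0$ and $\Psi_n(\beta_0)=O_P(n^{-1/2})$.
Then, with probability tending to one, $\Psi_n$ has exactly one root $\beta_n$ in
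$\B$, and $\beta_n-\beta_0=\Gamma^{-1}\Psi_n(\beta_0)+o_P(n^{-1/2})$.
\end{lem}

\begin{proof}
On a sufficiently small closed ball $U$ about $\beta_0$, the map
$\beta\mapsto\beta+\Gamma^{-1}\Psi_n(\beta)$ has Lipschitz constant at most $1/2$,
with probability tending to one. It moves $\beta_0$ by $o_P(1)$, so it maps $U$
into itself. It therefore has exactly one fixed point $\beta_n$ in $U$, and
$|\beta_n-\beta_0|\le2|\Gamma^{-1}\Psi_n(\beta_0)|$. There is no root in
$\B\setminus U$, because $|\Psi|$ is bounded away from zero there and, by
integration, $\sup_\B|\Psi_n-\Psi|\to_P0$. Finally, integration of $\nabla\Psi_n$
from $\beta_0$ to $\beta_n$ gives $\Psi_n(\beta_0)=(\Gamma+o_P(1))(\beta_n-\beta_0)$.
\end{proof}

\app{Appendix B: Two lemmas}

The first lemma is the only place where the uniform convergence in conditions B
and C is used.

\begin{lem}\label{den}
Let $\Omega_n$ be the event that $S_{-i}^{(0)}\ge c_0/2$ on $\R\times\B$ for all
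$i\le n$. Under A, C and D, $P(\Omega_n)\to1$. Under A, B and D$(x)$ the same holds
with $\R_x$ in place of $\R$.
\end{lem}

\begin{proof}
Let $\xi_j=S_j^{(0)}-\bar s^{(0)}$ and let $\|\cdot\|$ be the supremum norm. Split
$\sum_{j\ne i}\xi_j$ into the sums over $j<i$ and $j>i$. By Jensen's inequality,
the norms of the partial sums of the $\xi_j$, started from either end, form a
submartingale. Doob's maximal inequality gives
\[
P\Big(\max_i\|S_{-i}^{(0)}-\bar s^{(0)}\|>2\delta\Big)\le
\frac2\delta\,\E\|S_{-1}^{(0)}-\bar s^{(0)}\|\to0 .
\]
Also $\|\bar s^{(0)}-s^{(0)}\|\to0$ by (\ref{mse}).
\end{proof}

The second lemma identifies the linear terms. Vectors in it are read one
coordinate at a time.

\begin{lem}\label{exch}
Assume A.$r$, D and $na^{2r}\to0$. Let $\varphi(y)$ be bounded, and continuous in
$x$. For $k,l\in\{0,1\}$,
\[
\Pn\int\varphi\,z^l\,(S_{-i}^{(k)}-s^{(k)})\,dN_i=\Pn(\eta_j-\E\eta_j)+o_P(n^{-1/2}),
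\qquad \eta_j=\int\varphi\,s^{(l)}z^k\,d\Lambda_j .
\]
\end{lem}

\begin{proof}
By (\ref{loo}) and (\ref{mse}), we may replace $s^{(k)}$ on the left by
$\bar s^{(k)}$ at a cost of $O_P(a^r)=o_P(n^{-1/2})$. Put
$\xi_j=S_j^{(k)}-\bar s^{(k)}$ and $\psi=\varphi s^{(l)}\alpha$. The left side becomes
\[
\frac1{n(n-1)}\sum_{i\ne j}h_{ij}+\Pn\int_\R\psi\,\xi_j\,dy,\qquad
h_{ij}=\int\varphi\,z^l\xi_j\,dN_i-\int_\R\psi\,\xi_j\,dy .
\]
Here $\E(h_{ij}|W_i)=0$ because $\xi_j$ is centred, and $\E(h_{ij}|W_j)=0$ by
(\ref{mean}). Lemma \ref{mom} and (\ref{mse}) give
$\E h_{12}^2\le C\int_\R\E\xi_2^2\,dy\le C/a$. By Lemma \ref{orth}, the double sum
contributes $O_P(n^{-1}a^{-1/2})=o_P(n^{-1/2})$.

The other term is the centred average of the iid variables
\[
\int_\R\psi\,S_j^{(k)}dy=\sum_m\int_0^{\tau_0}\psi_n(u,X_{jm})\,Z_{jm}^k(u)\,Y_{jm}(u)\,e^{\beta_0^TZ_{jm}(u)}\,du,
\]
where $\psi_n(u,w)=\int_0^\tau\psi(u,x)K_n(x,w)\,dx$. The same expression with
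$\psi$ in place of $\psi_n$ equals $\eta_j$. By (\ref{D}), the difference has
second moment at most $C\int_\R(\psi_n-\psi)^2dy$. The functions $\psi_n$ are
uniformly bounded. For $0<w<\tau$ and large $n$ only the interior kernel enters, and
\[
\psi_n(u,w)=\int_{-1}^1\psi(u,w+at)K_{11}(t)\,dt\to\psi(u,w).
\]
The second moment thus tends to zero, and the centred average of the differences
is $o_P(n^{-1/2})$.
\end{proof}

\app{Appendix C: Proof of Propositions \ref{main} and \ref{Mest}}

By Lemma \ref{mom}, (\ref{D1}) and monotonicity of $Y_m$, the sums which define the
scores have almost surely finitely many nonzero terms. So $\tilde\Phi_n$ is smooth
on $\B$, and so is $\Phi_n$ on the event $\Omega_n$.

\begin{proof}[Proof of Proposition \ref{main}]
At $\beta=\beta_0$ we have the identity
\begin{equation}\label{id}
z-\frac{S_{-i}^{(1)}}{S_{-i}^{(0)}}=(z-\bar z)-D_i+D_i\,\frac{S_{-i}^{(0)}-s^{(0)}}{S_{-i}^{(0)}},
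\qquad
D_i=\frac{(S_{-i}^{(1)}-s^{(1)})-\bar z\,(S_{-i}^{(0)}-s^{(0)})}{s^{(0)}} .
\end{equation}
On $\Omega_n$ the last term is bounded by
$F_i=C\sum_{k\le1}|S_{-i}^{(k)}-s^{(k)}|^2$, which is independent of $W_i$. By
(\ref{loo}) and (\ref{mse}),
\[
\E\,\Pn\int F_i\,dN_i=O\big((na)^{-1}+a^4\big)=o(n^{-1/2}).
\]
To the term $D_i$ we apply Lemma \ref{exch} with $l=0$, taking
$\varphi=1/s^{(0)}$ for $k=1$ and $\varphi=\bar z/s^{(0)}$ for $k=0$. Since
$\int(z-\bar z)\,d\Lambda$ has mean zero by (\ref{mean}), we obtain
\[
\Pn\int D_i\,dN_i=\Pn\int(z-\bar z)\,d\Lambda_i+o_P(n^{-1/2}).
\]
Hence
\begin{equation}\label{lin}
\Phi_n(\beta_0)=\Pn\int(z-\bar z)\,dM_i+o_P(n^{-1/2}).
\end{equation}
The summands are iid and do not depend on $n$. By Lemma \ref{mart} and
(\ref{mean}) they have mean zero and covariance $\Sigma$, so that
$\sqrt n\,\Phi_n(\beta_0)\Rightarrow\mathcal N(0,\Sigma)$.

It remains to check the conditions of Lemma \ref{root} with
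$\Psi(\beta)=\int[\bar z(y,\beta_0)-\bar z(y,\beta)]\,d\nu$ and $\Gamma=\Sigma$.
We have $-\nabla\Phi_n=\Pn\int V_{-i}\,dN_i$, where $V_{-i}$ is $V$ with
$S_{-i}^{(k)}$ in place of $s^{(k)}$. On $\Omega_n$, each ratio
$S_{-i}^{(k)}/S_{-i}^{(0)}$ is within $C\Delta_i$ of $s^{(k)}/s^{(0)}$, and so
$\sup_\B|V_{-i}-V|\le C(\Delta_i+\Delta_i^2)$. By (\ref{loo}) and Proposition
\ref{risk}, $\Pn\int(\Delta_i+\Delta_i^2)\,dN_i\to_P0$. Therefore, uniformly over $\B$,
\begin{equation}\label{der}
-\nabla\Phi_n(\beta)=\Pn\int V(y,\beta)\,dN_i+o_P(1)\to_P\int V(y,\beta)\,d\nu=-\nabla\Psi(\beta).
\end{equation}
The law of large numbers is uniform here because $V$ is bounded and uniformly
Lipschitz in $\beta$.

For $\nu$-almost every $y$, $s^{(0)}(y,\cdot)$ is the Laplace transform of a
nonzero measure. It is thus positive and log-convex, and
$V=\nabla^2\log s^{(0)}$ is positive semidefinite. For $b=\beta-\beta_0\ne0$,
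\begin{equation}\label{sign}
b^T[\bar z(y,\beta)-\bar z(y,\beta_0)]=\int_0^1b^TV(y,\beta_0+tb)\,b\,dt\ge0 .
\end{equation}
The inequality is strict wherever $b^TV(y,\beta_0)b>0$, and this set has positive
$\nu$-measure because $\Sigma$ is nonsingular. Hence $b^T\Psi(\beta)<0$, so that
$\beta_0$ is the only root of $\Psi$. Lemma \ref{root} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Mest}]
This score is already linear in the risk processes. Lemma \ref{exch} with
$\varphi=1$ and $(k,l)=(0,1),(1,0)$, together with (\ref{mean}), gives
\[
\tilde\Phi_n(\beta_0)=\Pn\int(zs^{(0)}-s^{(1)})\,dM_i+o_P(n^{-1/2}),
\]
and the summands have covariance $\Sigma_2$. In
$\nabla\tilde\Phi_n=\Pn\int(z[S_{-i}^{(1)}]^T-S_{-i}^{(2)})\,dN_i$, replacement of
$S_{-i}^{(k)}$ by $s^{(k)}$ costs at most $\Pn\int(1+|z|)\Delta_i\,dN_i=o_P(1)$,
uniformly over $\B$. As in (\ref{der}), it follows that
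$\nabla\tilde\Phi_n\to_P\nabla\Psi$ uniformly, where now
\[
\Psi(\beta)=\int s^{(0)}(y,\beta)\,[\bar z(y,\beta_0)-\bar z(y,\beta)]\,d\nu,
\qquad -\nabla\Psi(\beta_0)=\Sigma_1 .
\]
By (\ref{sign}) and nonsingularity of $\Sigma_1$, the only root of $\Psi$ is
$\beta_0$, and Lemma \ref{root} applies.
\end{proof}

\app{Appendix D: Proof of Proposition \ref{AN}}

Put $\eps=(na)^{-1/2}$, so that $a^r=o(\eps)$. We drop the argument $x$ and the
superscript $(0)$. Let $N_i^x=\sum_mK_n(x,X_{im})N_{im}$, and define $\Lambda_i^x$
and $M_i^x$ likewise. A star in place of $x$ means that $|K_n|$ replaces $K_n$. By
Lemma \ref{mom}, for $g(u)\ge0$,
\begin{equation}\label{loc}
\E\int g\,dN_i^*\le C\int g\,du,\qquad
\E\Big[\int g\,dN_i^*\Big]^2\le\frac Ca\int g^2du .
\end{equation}
On $\Omega_n$, the gradient of $\hat A$ in $\beta$ is bounded by
$C\,\Pn\int(1+\Delta_i)\,dN_i^*=O_P(1)$, uniformly in $v$ and $\beta\in\B$. We may
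therefore replace $\hat\beta$ by $\beta_0$ at a cost of $O_P(n^{-1/2})=o_P(\eps)$.

Expanding $1/S_{-i}$ about $1/s$ and using $\Pn S_{-i}=\Pn S_i$, we get the identity
$\hat A-A=\eps G_n+B_n-L_n+R_n$, where
\begin{align*}
G_n(v)&=\frac1\eps\,\Pn\int_0^v\frac{dM_i^x}{s}, &
L_n(v)&=\Pn\int_0^v\frac{S_{-i}-s}{s^2}\,(dN_i^x-s\alpha\,du),\\
B_n(v)&=\Pn\int_0^v\frac{d\Lambda_i^x-S_i\alpha\,du}{s}, &
R_n(v)&=\Pn\int_0^v\frac{(S_{-i}-s)^2}{s^2S_{-i}}\,dN_i^x .
\end{align*}

\medskip\noindent{\it The terms $B_n$, $R_n$ and $L_n$.}
The bias calculation of Proposition \ref{risk}, applied to $s\alpha$, shows that
$\E N_i^x=\E\Lambda_i^x$ has density $s\alpha+O(a^r)$. The measure
$d\Lambda_i^x-S_i\alpha\,du$ has density
\[
\sum_mK_n(x,X_{im})\,Y_{im}(u)\,e^{\beta_0^TZ_{im}(u)}\,[\alpha(u,X_{im})-\alpha(u,x)],
\]
with mean $O(a^r)$ and, by D$(x)$, second moment $O(a)$. So
$\E\sup_v|B_n|=O(a^r+\sqrt{a/n})=o(\eps)$.

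Let $\mu_i(du)=N_i^*(du)+du$ and $Q_n=\Pn\int(S_{-i}-s)^2d\mu_i$. By independence,
(\ref{loc}) and (\ref{mse}), we have $\E Q_n=O(\eps^2)$. On $\Omega_n$,
$\sup_v|R_n|\le CQ_n=o_P(\eps)$.

For fixed $v$, we replace $S_{-i}-s$ by $S_{-i}-\bar s$, and $s\alpha\,du$ by
$\E N_i^x(du)$, in $L_n(v)$. This costs $O_P(a^r)$ and leaves the average of
$h_{ij}=\int_0^v(S_j-\bar s)s^{-2}\,d(N_i^x-\E N_i^x)$. By (\ref{loc}) and
(\ref{mse}), $\E h_{12}^2\le Ca^{-2}$. Lemma \ref{orth} then gives
$L_n(v)=O_P(a^r+\eps^2)=o_P(\eps)$. Now fix a finite partition of $(0,\tau_0]$ into
intervals $J$ of length at most $\delta$. By the Cauchy--Schwarz inequality, the
oscillation of $L_n$ over $J$ is at most $C[Q_n\,\Pn\mu_i(J)]^{1/2}$, and by
(\ref{loc}), $\max_J\Pn\mu_i(J)\le C\delta+o_P(1)$. Since $\delta$ is arbitrary,
$\sup_v|L_n|=o_P(\eps)$.

\medskip\noindent{\it The term $G_n$.}
The increment of $G_n$ over an interval $J$ is $G_n(J)=n^{-1/2}\sum_i\zeta_i$,
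where $\zeta_i=\int g\,dM_i$ and $g(u,w)=\sqrt a\,1(u\in J)K_n(x,w)/s(u)$. As in
Lemma \ref{mart}, $\zeta_i$ is the final value of a calendar time martingale, whose
quadratic variation is $\int g^2dN_i$. The Burkholder--Davis--Gundy inequality
states that $\E\zeta_i^4\le C\,\E[\int g^2dN_i]^2$. Lemmas \ref{mart} and
\ref{mom} thus give
\begin{equation}\label{four}
\E\zeta_i^2\le C|J|,\qquad \E\zeta_i^4\le C|J|/a,\qquad
\E G_n(J)^4\le C(|J|^2+\eps^2|J|).
\end{equation}
The same bounds hold for the process $G_n^*$ built from $M_i^*$. By Lemma
\ref{mart}, the covariance of $G_n(v)$ and $G_n(v')$ is
\[
\int_0^{v\wedge v'}\frac a{s^2(u)}\int_0^\tau K_n^2(x,w)\,(s\alpha)(u,w)\,dw\,du ,
\]
which tends to the stated limit. Since $\E\zeta_i^4/n=O(\eps^2)$, Lyapunov's
theorem gives convergence of the finite dimensional distributions.

For tightness we use the classical dyadic argument. Divide $(0,\tau_0]$ into $2^l$
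equal intervals $J$, and let $v_l$ be the largest grid point not exceeding $v$.
Summing (\ref{four}) over these intervals gives
\[
\E\max_J\big(|G_n(J)|+|G_n^*(J)|\big)\le C(2^{-l/4}+\eps^{1/2}).
\]
We stop at a level $l_n$ with $2^{-l_n}\asymp\eps^4$. The density $\lambda_n$ of
$\Pn\Lambda_i^*$ has mean $O(1)$ by (\ref{D1}), and variance $O(\eps^2)$ by D$(x)$.
The oscillation of $G_n$ over an interval $J$ of level $l_n$ is at most
\[
\frac1\eps\,\Pn\int_J\frac{dN_i^*+d\Lambda_i^*}{s}\le
|G_n^*(J)|+\frac C\eps\,|J|^{1/2}\Big(\int_0^{\tau_0}\lambda_n^2\,du\Big)^{1/2}.
\]
The last term is the same for all $J$ and has mean $O(\eps)$. Adding the bounds
for levels $l,\dots,l_n$, we obtain
\[
\E\sup_v|G_n(v)-G_n(v_l)|\le C\big(2^{-l/4}+l_n\eps^{1/2}+\eps\big)=C2^{-l/4}+o(1).
\]
A sequence in $\ell^\infty$ converges weakly if its finite dimensional
distributions converge and its largest oscillation over the cells of a fixed
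finite partition can be made asymptotically as small in probability as we wish
(van der Vaart (1998), Theorem 18.14). This proves the proposition. \hfill$\Box$

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}
\item Andersen, P. K., Borgan, \O., Gill, R. D. and Keiding, N. (1993).
{\it Statistical Models Based on Counting Processes}. Springer, New York.
\item Cox, D. R. (1973). The statistical analysis of dependencies in point
processes. In {\it Symposium on Point Processes} (P. A. W. Lewis, ed.). Wiley, New York.
\item Dabrowska, D. M. (1997). Smoothed Cox regression. {\it Ann. Statist.}
{\bf 25}, 1510--1540.
\item Dabrowska, D. M. and Ho, W. T. (2006). Estimation in a semiparametric
modulated renewal process. {\it Statist. Sinica} {\bf 16}, 93--119. arXiv:math/0511507.
\item Delyon, B. and Portier, F. (2016). Integral approximation by kernel
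smoothing. {\it Bernoulli} {\bf 22}, 2177--2208. arXiv:1409.0733.
\item Foutz, R. V. (1977). On the unique consistent solution to the likelihood
equations. {\it J. Amer. Statist. Assoc.} {\bf 72}, 147--148.
\item Gill, R. D. (1980). Nonparametric estimation based on censored observations
of a Markov renewal process. {\it Z. Wahrsch. verw. Gebiete} {\bf 53}, 97--116.
\item Hoeffding, W. (1948). A class of statistics with asymptotically normal
distribution. {\it Ann. Math. Statist.} {\bf 19}, 293--325.
\item Kandasamy, K., Krishnamurthy, A., P\'oczos, B., Wasserman, L. and Robins,
J. M. (2014). Influence functions for machine learning: nonparametric estimators
for entropies, divergences and mutual informations. arXiv:1411.4342.
\item Mammen, E. and Nielsen, J. P. (2007). A general approach to the
predictability issue in survival analysis with applications. {\it Biometrika}
{\bf 94}, 873--892.
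\item M\"uller, H. G. and Wang, J. L. (1994). Hazard rate estimation under random
censoring with varying kernels and bandwidths. {\it Biometrics} {\bf 50}, 61--76.
\item Newey, W. K. and McFadden, D. (1994). Large sample estimation and hypothesis
testing. In {\it Handbook of Econometrics} {\bf 4}, 2111--2245. North-Holland, Amsterdam.
\item Nielsen, J. P., Linton, O. and Bickel, P. J. (1998). On a semiparametric
survival model with flexible covariate effect. {\it Ann. Statist.} {\bf 26}, 215--241.
\item Oakes, D. and Cui, L. (1994). On semiparametric inference for modulated
renewal processes. {\it Biometrika} {\bf 81}, 83--90.
\item Pons, O. and Visser, M. (2000). A non-stationary Cox model. {\it Scand. J.
Statist.} {\bf 27}, 619--639.
\item Powell, J. L., Stock, J. H. and Stoker, T. M. (1989). Semiparametric
estimation of index coefficients. {\it Econometrica} {\bf 57}, 1403--1430.
\item Sasieni, P. (1992). Information bounds for the conditional hazard ratio in a
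nested family of regression models. {\it J. Roy. Statist. Soc. B} {\bf 54}, 617--635.
\item van der Vaart, A. W. (1998). {\it Asymptotic Statistics}. Cambridge
University Press.
\end{list}

\end{document}
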